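\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bC}{\mathbf C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\tf}{\textsc{f}}
\newcommand{\gb}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\bg}{\overline\gamma}
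\newcommand{\gep}{\varepsilon}
\newcommand{\gL}{\Lambda}

\title[Analyticity and Gibbs states for SOS wetting]{Wetting and layering for Solid-on-Solid: analyticity, droplet singularities, and classification of Gibbs states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the low temperature Solid-on-Solid interface on $\Z^2$ above a hard wall, with a reward $h$ for each contact. Lacoin proved that it undergoes infinitely many layering transitions, at points $h^*_n$ which decrease to the wetting point $h_w$, and that its free energy is infinitely differentiable between them. We prove the following.
$(A)$ The free energy is analytic between consecutive layering points.
$(B)$ It has no analytic continuation through any of them. Its $k$-th one-sided derivatives are given, up to bounded factors, by moments of the area of a droplet, and grow like $(2k)!$ times an exponential.
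$(C)$ Every translation invariant Gibbs state, and more generally every Gibbs state of sublinear growth, is a mixture of the one or two known phases.
$(D)$ The growth assumption cannot be dropped in general: for every $\gb>0$ and $h>\log\coth(\gb/2)$ there are uncountably many Gibbs states which are not translation invariant.
Statements $(A)$ and $(C)$ settle three conjectures of Lacoin.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the Solid-on-Solid (SOS) model, the interface between two phases of a three dimensional system is represented by an integer valued function on $\Z^2$. When the interface lies above an attractive wall, the attraction competes with entropic repulsion. Chalker \cite{Ch} showed that this produces a \emph{wetting transition}. At low temperature the interface is rigid, and as the attraction weakens its typical height increases by unit jumps, the \emph{layering transitions}.

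Alexander, Dunlop and Miracle-Sol\'e \cite{ADM} constructed the phase of height $n$ and proved that its free energy is analytic. Their result requires the temperature to be small depending on $n$, and the attraction to stay away from the transition points. Lacoin identified the wetting point \cite{L1} and then proved \cite{L2} that at a fixed low temperature there are infinitely many first order layering transitions, with a $C^\infty$ free energy between them. Later work has treated the delocalized and critical regimes \cite{FY,CGL} and disordered walls \cite{Choi}. To our knowledge the following conjectures, made in \cite[Remarks 2.2 and 2.7]{L2}, have remained open.
\begin{itemize}
\item[(1)] The free energy is analytic on each open interval between layering points.
\item[(2)] No translation invariant Gibbs state has infinite mean.
\item[(3)] At a layering point there are exactly two ergodic Gibbs states.
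\end{itemize}
The obstacle to (1) is that near the transitions the estimates of \cite{L2} come from monotonicity, which is meaningless for complex parameters. An obstacle to (2) and (3) is that there is no maximal boundary condition, in contrast with the model in a bulk field \cite{CM,LM}.

We prove the three conjectures and go further in two directions. First, we determine the nature of the singularity at the layering points. Droplet theory \cite{An,Fi} predicts that a free energy cannot be continued through a first order transition. This was proved by Isakov \cite{Is} for the Ising model, and by Friedli and Pfister \cite{FP} for two-phase Pirogov--Sinai models with finitely many spin values. We prove it for all the layering points at a fixed temperature, and show that the droplet formula for the derivatives is correct up to a bounded factor.

Second, we consider Gibbs states with no invariance assumption. All Gibbs states of the planar Ising model are translation invariant \cite{Ai,Hi}, and the same holds for planar Potts models \cite{CDIV,GM} and for a class of planar models with finitely many spin values at low temperature \cite{DS}. We show that for SOS wetting this statement is true for states of sublinear growth, and false in general.

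\section{Model and results}

\subsection{The wetting problem}

Let $\Z_+=\{0,1,\dots\}$. We write $|x|$ for the supremum norm, $B_L=\{x\in\Z^2:|x|\le L\}$, and $x\sim y$ for nearest neighbors. Given a finite set $\gL\subset\Z^2$ and a boundary condition $\psi$, we extend $\phi\in\Z_+^\gL$ by $\psi$ outside $\gL$ and set
$$\cH^\psi_\gL(\phi)=\sum_{\{x,y\}\cap\gL\neq\emptyset,\ x\sim y}|\phi(x)-\phi(y)|,\qquad N(\phi)=\#\{x\in\gL:\phi(x)=0\}.$$
For $\gb>0$ and $h\in\R$, the finite volume measure and the free energy are
$$\bP^{\psi,h}_\gL(\phi)=\frac{e^{-\gb\cH^\psi_\gL(\phi)+hN(\phi)}}{\cZ^{\psi,h}_\gL},\qquad \tf(h)=\lim_{L\to\infty}\frac{\log\cZ^{0,h}_{B_L}}{|B_L|}.$$
An integer in place of $\psi$ denotes a constant boundary condition. A \emph{Gibbs state} is a probability on $\Z_+^{\Z^2}$ whose conditional law in any finite $\gL$, given that $\phi=\psi$ outside, is $\bP^{\psi,h}_\gL$. Stochastic domination is denoted by $\preccurlyeq$.

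The words \emph{adjacent}, \emph{path}, \emph{connected} and \emph{component} always refer to the triangular lattice obtained by adding the edges $\{x,x+(1,1)\}$ to $\Z^2$. The \emph{hull} of a finite nonempty connected set is its union with the finite components of its complement.

\subsection{The layering transitions}

Set $J=e^{-2\gb}$ and $h_w=-\log(1-J^2)$. Our starting point is the following result; see \cite{L1} and \cite[Theorems 2.1 and 2.6, Propositions 4.2, 4.3 and 7.1, Section 8]{L2}.

\begin{theorema}\label{known}
For $\gb$ large, $\tf$ is constant on $(-\infty,h_w]$, where no Gibbs state exists. There is a sequence $\infty=h^*_0>h^*_1>\cdots$ with limit $h_w$ such that the following holds, with $I_n=[h^*_{n+1},h^*_n]\cap\R$.
\begin{itemize}
\item[(i)] The restriction of $\tf$ to $I_n$ is $C^\infty$. Its derivative $\rho_n$ takes values in $[J^{2n}/10,10J^{2n}]$.
\item[(ii)] For $h\in I_n$, the measure $\bP^{n,h}_\gL$ converges locally, as the hull $\gL$ exhausts $\Z^2$, to a translation invariant Gibbs state $\mu^h_n$. This state has finite mean, and $\mu^h_n(\phi(x)=0)=\rho_n(h)$.
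\item[(iii)] For $h\in[h^*_{n+1},h^*_n)$, $\mu^h_n$ is also the limit with zero boundary condition. Hence every Gibbs state dominates it.
\end{itemize}
\end{theorema}

It is also shown in \cite{L2} that a translation invariant Gibbs state \emph{with finite mean} equals $\mu^h_n$ when $h\in(h^*_{n+1},h^*_n)$, and lies between $\mu^h_{n-1}$ and $\mu^h_n$ when $h=h^*_n$.

\subsection{Main results}

In the next three theorems $\gb$ is larger than an absolute constant, which in particular does not depend on $n$.

\begin{theorem}\label{analytic}
The function $\tf$ is real analytic on $\R\setminus(\{h_w\}\cup\{h^*_n\}_{n\ge1})$. At $h\in(h^*_{n+1},h^*_n)$, the radius of convergence of its Taylor series is at least
$$\min\Big(1,\ \frac{J^{2n}}{140}(h-h^*_{n+1}),\ \frac{J^{2n}}{140}(h^*_n-h)\Big).$$
\end{theorem}

Under $\mu^h_m$ the components of $\{\phi>m\}$ and of $\{\phi<m\}$ are finite, and each site belongs to finitely many of their hulls. We call the maximal hulls \emph{droplets}, and give them the sign $+$ in the first case and $-$ in the second. Let $\cA^\pm$ be the number of sites of the droplet containing the origin if there is one and its sign is $\pm$, and $0$ otherwise. Let $\Delta_n=\rho_{n-1}(h^*_n)-\rho_n(h^*_n)>0$ be the jump of the contact fraction.

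\begin{theorem}\label{singular}
For each $n\ge1$ there is $K=K(\gb,n)$ such that, at $h=h^*_n$ and for all $k\ge K$, the left and right derivatives of order $k$ satisfy
\begin{equation}\label{droplet}
\frac1K\le\frac{\partial^k_-\tf(h)}{\Delta_n^k\,\mu^h_n[(\cA^-)^{k-1}]}\le K,\qquad
\frac1K\le\frac{(-1)^k\partial^k_+\tf(h)}{\Delta_n^k\,\mu^h_{n-1}[(\cA^+)^{k-1}]}\le K,
\end{equation}
and
\begin{equation}\label{gevrey}
\frac{\Delta_n^k\,(2k)!}{(4\gb+6)^{2k}}\le|\partial^k_\pm\tf(h)|\le\frac{\Delta_n^k\,(2k)!}{(4\gb-13)^{2k}}.
\end{equation}
In particular $\tf$ has no analytic continuation through $h^*_n$ from either side.
\end{theorem}

\begin{definition}
A probability $\nu$ on $\Z_+^{\Z^2}$ is \emph{sublinear} if for every $\gep>0$
$$\liminf_{L\to\infty}\frac1{L^2}\sum_{x\in B_L}\nu(\phi(x)>\gep L)=0.$$
\end{definition}

No moment is required here. Every translation invariant or periodic measure is sublinear.

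\begin{theorem}\label{gibbs}
\begin{itemize}
\item[(i)] For $n\ge 0$ and $h\in(h^*_{n+1},h^*_n)$, the only sublinear Gibbs state is $\mu^h_n$.
\item[(ii)] For $n\ge1$ and $h=h^*_n$, the sublinear Gibbs states are the convex combinations of $\mu^h_{n-1}$ and $\mu^h_n$.
\end{itemize}
\end{theorem}

Our last result holds at every temperature.

\begin{theorem}\label{exotic}
Let $\gb>0$ and $h>0$ satisfy $\tf(h)>\log\coth(\gb/2)$. Then there are uncountably many mutually singular Gibbs states which are not translation invariant. Since $\tf(h)\ge h$, this applies whenever $h>\log\coth(\gb/2)$.
\end{theorem}

\begin{rem}
We do not know whether Gibbs states which are not sublinear exist when $h>h_w$ and $\tf(h)\le\log\coth(\gb/2)$. This range contains the layering points. We expect that there are none when the inequality is strict.
\end{rem}

\subsection{Organization of the proof}

Section \ref{prelim} recalls the contour representation and the stability estimate of \cite{L2}, which we use only for real $h$. In Section \ref{secan} we show that the layer of unstable phase along the inside of a contour has an exponential moment in \emph{volume}. This absorbs the effect of a complex perturbation of $h$ and gives Theorem \ref{analytic}. In Section \ref{secsing} we combine this estimate with Isakov's method to obtain Theorem \ref{singular}. Sections \ref{secgibbs} and \ref{secexotic} prove Theorems \ref{gibbs} and \ref{exotic}, and do not use Sections \ref{secan} and \ref{secsing}.

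Throughout, $C$ denotes an absolute constant, $\eta$ a quantity which depends only on $\gb$ and tends to $0$ as $\gb\to\infty$, and $K$ a constant which may depend on $\gb$, $n$ and $h$. Their values may change from line to line.

\section{Technical preliminaries}\label{prelim}

\subsection{Contour representation}

For $V\subset\Z^2$, let $\partial^-V$ be the set of sites of $V$ adjacent to $V^c$, and let $\partial^+V=\partial^-(V^c)$. We use the following standard facts about the triangular lattice. If $V$ is the hull of $S$, then $\partial^-V\subset S$ and $\partial^+V$ is connected. The hulls of two disjoint connected sets are nested or disjoint, and in the latter case they are adjacent only if the two sets are.

A \emph{contour} $\g$ consists of a hull $\bg$, its interior, and a sign $\sigma(\g)=\pm1$. Its \emph{area} is $|\bg|$. Its \emph{length} $|\g|$ is the number of nearest neighbor edges leaving $\bg$; their dual edges form a closed curve. We have $|\g|\ge4|\bg|^{1/2}$ and $|\partial^\pm\bg|\le C|\g|$. At most $3^\ell$ contours of length $\ell$ pass through a given dual vertex.

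Two contours are \emph{compatible} if their interiors are distinct and either nested or disjoint, with two restrictions. Disjoint interiors with the same sign must not be adjacent. If $\bg'\subset\bg$ and the signs differ, then $\bg'$ must avoid $\partial^-\bg$. The curves of two incompatible contours meet. Let $\cC_\g$ be the set of contours $\g'$ compatible with $\g$ such that $\bg'\subset\bg$. For a finite set $\cL$ of contours and a weight function $w$, put
$$\Xi(\cL,w)=\sum_{\Gamma\subset\cL\text{ pairwise compatible}}\ \prod_{\g\in\Gamma}w(\g).$$

Let $z^h_m(\g)$ be the part of the sum $\cZ^{m,h}_{\bg}$ coming from configurations with $\sigma(\g)(\phi-m)\ge0$ on $\partial^-\bg$. Let $\bar z^h_m(\g)$ be the part where, in addition, $\phi=m$ somewhere on $\partial^-\bg$. The corresponding probabilities are $\bP^{m,h}_\g$ and $\bar\bP^{m,h}_\g$. With $z^h_{-1}=0$, set
\begin{equation}\label{defw}
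w^h_m(\g)=e^{-\gb|\g|}\,\frac{z^h_{m+\sigma(\g)}(\g)}{\bar z^h_m(\g)}.
\end{equation}
The next statement is \cite[Proposition 3.7 and its proof, Theorem 4.1]{L2}. We have made explicit the weight of the flat configuration when $m=0$.

\begin{theorema}\label{stable}
For all $m\ge0$ and all $h$,
\begin{equation}\label{rep}
z^h_m(\g)=(1+w^h_m(\g))\,\bar z^h_m(\g),\qquad \bar z^h_m(\g)=e^{h\ind_{\{m=0\}}|\bg|}\,\Xi(\cC_\g,w^h_m).
\end{equation}
For a hull $\gL$, the analogous formula holds for $\cZ^{m,h}_\gL$, with all the contours contained in $\gL$. The droplets under $\bP^{m,h}_\gL$ are distributed as the maximal contours of this contour gas. If $\gb$ is large and $h\in I_m$, then
\begin{equation}\label{stab}
w^h_m(\g)\le e^{-(\gb-1)|\g|}\quad\text{for every contour }\g.
\end{equation}
\end{theorema}

The identities \eqref{rep} are between rational functions of $e^h$, so they remain valid for complex $h$.

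\subsection{Cluster expansion}\label{secce}

Set $\tau=\gb/20$. A complex weight function is \emph{admissible} if it is translation invariant and $|w(\g)|\le2e^{-\tau|\g|}$ for all $\g$. A \emph{cluster} $\bC$ is a finite nonempty set of contours which cannot be split into two mutually compatible parts. Its total length is denoted by $L(\bC)$. We use the theorem of Koteck\'y and Preiss \cite{KP} in the form given in \cite[Section 3.2]{L2}.

\begin{theorema}\label{kp}
For $\gb$ large and $w$ admissible, $\Xi(\cL,w)=\exp\sum_{\bC\subset\cL}w^T(\bC)$. The sum is over clusters, and $w^T(\bC)$ is a holomorphic function of $(w(\g))_{\g\in\bC}$ which vanishes if one of these weights does. For every dual vertex $x^*$,
\begin{equation}\label{kpb}
\sum_{\bC\text{ passing through }x^*}|w^T(\bC)|\,e^{(\tau-5)L(\bC)}\le C.
\end{equation}
\end{theorema}

Brackets denote translation classes. Define
$$f(w)=\sum_{[\bC]}w^T(\bC),\qquad b_\g(w)=\log\Xi(\cC_\g,w)-|\bg|f(w).$$
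Root each cluster at the lexicographically first site that it encloses. Then $|\bg|f(w)$ is the sum of $w^T$ over the clusters rooted in $\bg$. So $-b_\g(w)$ is the sum over those which are not contained in $\cC_\g$, and all of these meet the curve of $\g$.

Following \cite{Is}, fix a translation invariant total order on contours in which smaller areas come first. Let $a_\g(w)$ be the sum of $w^T$ over the clusters which consist of contours preceding $\g$ and contain one incompatible with $\g$. By \eqref{kpb},
\begin{equation}\label{fab}
|f(w)|\le\eta,\qquad|b_\g(w)|\le\eta|\g|,\qquad|a_\g(w)|\le\eta|\g|.
\end{equation}
Adding $\g$ to the set of contours which precede it multiplies $\Xi$ by $1+w(\g)e^{-a_\g(w)}$, in the infinite volume limit. Grouping the clusters according to their last contour therefore gives
\begin{equation}\label{ordered}
f(w)=\sum_{[\g]}g_\g(w),\quad\text{where } g_\g(w)=\log\big(1+w(\g)e^{-a_\g(w)}\big)\text{ and }|g_\g(w)|\le e^{-\tau|\g|/2}.
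\end{equation}

For $h\in I_m$, Theorems \ref{stable} and \ref{kp} yield
\begin{equation}\label{fe}
\tf(h)=h\ind_{\{m=0\}}+f(w^h_m),\qquad\bar z^h_m(\g)=e^{\tf(h)|\bg|+b_\g(w^h_m)}.
\end{equation}
They also show that, for finite $S\subset\Z^2$,
\begin{gather}
\mu^h_m(\phi=m\text{ on }S)\ge\mu^h_m(\text{no droplet meets }S)\ge e^{-\eta|S|},\label{flat}\\
p_\g:=\mu^h_m(\g\text{ is a droplet})=w^h_m(\g)\,e^{-a_\g(w^h_m)-a'_\g},\qquad|a'_\g|\le\eta|\g|e^{-|\bg|^{1/2}}.\label{pg}
\end{gather}
Indeed each probability is a ratio of two partition functions, multiplied by $w^h_m(\g)$ in the second case. The clusters which do not cancel in \eqref{flat} enclose a site of $S$. In \eqref{pg} they contain a contour which is incompatible with $\g$ or surrounds it. Those not counted in $a_\g$ also contain a contour of area at least $|\bg|$.

\subsection{Monotonicity and a Peierls bound}

The measures $\bP^{\psi,h}_\gL$ satisfy the FKG inequality, increase with $\psi$ and decrease with $h$. The same holds if each height is restricted to an interval \cite[Section 3.6]{L2}.

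\begin{lemma}\label{peierls}
Let $h\in I_m$. Let $\g_1,\dots,\g_j$ be contours with the same sign $\sigma$ and with disjoint, non-adjacent interiors. Let $\nu$ be a Gibbs state, or a finite volume measure on a set containing these interiors. If the event $E$ depends only on the heights outside $\bigcup_i\bg_i$, then
$$\nu\big(E,\text{ each $\bg_i$ is the hull of a component of }\{\sigma(\phi-m)>0\}\big)\le\nu(E)\prod_ie^{-(\gb-1)|\g_i|}.$$
\end{lemma}

\begin{proof}
The event forces $\sigma(\phi-m)\le0$ on $\partial^+\bg_i$ and $\sigma(\phi-m)\ge1$ on $\partial^-\bg_i$. Condition on the heights outside the interiors, which then become independent. If the first requirement holds, monotonicity bounds the probability of the second by its value with boundary condition $m$. This value is $e^{-\gb|\g_i|}z^h_{m+\sigma}(\g_i)/\cZ^{m,h}_{\bg_i}\le w^h_m(\g_i)$.
\end{proof}

\section{Analyticity: the proof of Theorem \ref{analytic}}\label{secan}

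\subsection{Boundary effects on the number of contacts}

We first need a bound on the derivatives of the weights which has the right dependence on $n$.

\begin{lemma}\label{dw}
Let $h\in I_n$. Then $|\partial_hw^h_n(\g)|\le CJ^{2n}$ if $\g$ is negative and has length $4$. For all other contours, $|\partial_hw^h_n(\g)|\le J^{2n}e^{-\gb|\g|/4}$.
\end{lemma}

\begin{proof}
For $h'\in I_m$, the measure $\bP^{m,h'}_\g$ is obtained by conditioning $\mu^{h'}_m$ on an event which contains $\{\phi=m\text{ on }\partial^+\bg\cup\partial^-\bg\}$. By \eqref{flat} and Theorem \ref{known},
$$\bE^{m,h'}_\g[N]\le10J^{2m}|\bg|e^{|\g|}.$$
By monotonicity this bound extends to all smaller values of $h'$.

Negative contours have weight zero when $n=0$. In all other cases
$$\partial_h\log w^h_n(\g)=\bE^{n+\sigma(\g),h}_\g[N]-\bar\bE^{n,h}_\g[N].$$
By \eqref{rep} we have $\bar\bE^{n,h}_\g[N]\le2\bE^{n,h}_\g[N]$. For positive $\g$, the FKG inequality gives $\bE^{n+1,h}_\g[N]\le\bE^{n,h}_\g[N]$. Hence
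$$|\partial_hw^h_n(\g)|\le20J^{2n}|\bg|\,e^{-(\gb-2)|\g|}\,e^{4\gb\ind_{\{\sigma(\g)=-1\}}}.$$
It remains to note that $4\gb\le\frac23\gb|\g|$ when $|\g|\ge6$.
\end{proof}

\begin{lemma}\label{dz}
For $h\in I_n$,
$$\big|\partial_h\log z^h_n(\g)-\rho_n(h)|\bg|\big|\le\begin{cases}\eta J^{2n}|\g|&\text{if }\sigma(\g)=-1,\\CJ^{2n}|\g|&\text{if }\sigma(\g)=+1.\end{cases}$$
\end{lemma}

\begin{proof}
By \eqref{rep} and \eqref{fe}, we have to differentiate $\log\Xi(\cC_\g\cup\{\g\},w)-|\bg|f(w)$ along $w=w^h_n$. As for $b_\g$, only clusters meeting the curve of $\g$ contribute to this quantity.

By \eqref{kpb}, the clusters with $L(\bC)\ge6$ contribute at most $Ce^{-6\tau}|\g|$, for any admissible $w$. By Lemma \ref{dw}, $w^h_n+t\,\partial_hw^h_n$ is admissible for complex $t$ with $|t|\le J^{-2n}e^{-4\tau}/C$. Cauchy's estimate in $t$ shows that the differentiated series converges uniformly on $I_n$, and that these clusters contribute at most $Ce^{-2\tau}J^{2n}|\g|$ to it.

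The other clusters are single contours $\g'$ of length $4$, with $w^T=\log(1+w(\g'))$. Such a contour contributes only if its interior is a site of $\partial^-\bg$ and its sign is opposite to that of $\g$. Lemma \ref{dw} gives the required bound in both cases.
\end{proof}

\subsection{The volume of the boundary layer}

Let $\g$ be a contour of sign $\sigma$, with $n+\sigma\ge0$. For a configuration contributing to $z^h_{n+\sigma}(\g)$, let $D$ be the set of sites joined to $\partial^-\bg$ by a path in $\bg\cap\{\sigma(\phi-n)\ge1\}$. Thus $D\supset\partial^-\bg$. The components of $\bg\setminus D$ are hulls, and we regard them as the interiors of contours $\g_1,\dots,\g_j$ of sign $-\sigma$. Counting the edges which leave $D$, we get
\begin{equation}\label{perim}
|\g|+\sum_i|\g_i|\le4|D|.
\end{equation}

Given $D$, the only constraint inside $\bg_i$ is that $\sigma(\phi-n)\le0$ on $\partial^-\bg_i$. For neighbors $x\in D$ and $y\in\bg_i$ we then have
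$$|\phi(x)-\phi(y)|=|\phi(x)-n-\sigma|+1+|n-\phi(y)|.$$
Let $Y^h_D$ be the part of $\cZ^{n+\sigma,h}_D$ where $\sigma(\phi-n)\ge1$ on all of $D$. Summing over the possible sets $D$, we obtain
\begin{equation}\label{decomp}
w^h_n(\g)=\sum_Dt_D(h),\qquad t_D(h)=\frac{e^{-\gb|\g|}\,Y^h_D}{\bar z^h_n(\g)}\prod_ie^{-\gb|\g_i|}z^h_n(\g_i).
\end{equation}
Set $d_{n,+}(h)=h-h^*_{n+1}$ and $d_{n,-}(h)=h^*_n-h$.

\begin{proposition}\label{layer}
For $h\in I_n$,
$$\sum_Dt_D(h)\exp\Big(\frac{J^{2n}}{20}\,d_{n,\sigma}(h)\,|D|\Big)\le e^{-(\gb-2)|\g|}.$$
\end{proposition}

\begin{proof}
Let $T_D(h)=t_D(h)e^{b_\g(w^h_n)}$. By \eqref{fe},
$$\partial_h\log T_D=\partial_h\log Y^h_D-\rho_n|D|+\sum_i\big(\partial_h\log z^h_n(\g_i)-\rho_n|\bg_i|\big).$$
If $\sigma=+1$, then $Y^h_D$ does not depend on $h$ and the $\g_i$ are negative. Lemma \ref{dz} and \eqref{perim} give
$$\partial_h\log T_D\le-\big(\tfrac1{10}-4\eta\big)J^{2n}|D|\le-\tfrac1{20}J^{2n}|D|.$$

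If $\sigma=-1$, then in $Y^h_D$ all the heights, including the boundary values, are at most $n-1$. Given the other heights, a site is least likely to be at zero when its four neighbors are at $n-1$. As $h\ge0$, this probability is at least $\frac12e^{-4\gb(n-1)}$. Therefore
$$\partial_h\log T_D\ge\big(\tfrac12J^{2n-2}-CJ^{2n}\big)|D|\ge\tfrac1{20}J^{2n}|D|.$$

Integrate between $h$ and the endpoint $h'$ of $I_n$, where $h'=h^*_{n+1}$ if $\sigma=+1$ and $h'=h^*_n$ if $\sigma=-1$. By \eqref{fab}, the sum in the statement is at most $e^{2\eta|\g|}\sum_Dt_D(h')=e^{2\eta|\g|}w^{h'}_n(\g)$. We conclude with \eqref{stab}.
\end{proof}

\subsection{Complex values of the parameter}

As is usual in Pirogov--Sinai theory \cite{Za,BI}, we argue by induction on the area. Fix $h\in I_m$. For a function $G$ of the parameter, write $\delta G=G(h+\zeta)-G(h)$. For $r\le1$, we call the pair $(m,\g)$ \emph{$r$-tame} if $\zeta\mapsto w^{h+\zeta}_m(\g)$ is holomorphic on $\{|\zeta|\le r\}$ and satisfies there
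$$|\delta w_m(\g)|\le|\zeta|e^{-\tau|\g|}.$$
Let $f_{m,A}(h)$ be the value of $h\ind_{\{m=0\}}+f(w^h_m)$ when the weights of the contours of area at least $A$ are set to zero.

\begin{lemma}\label{lip}
Suppose that all pairs $(m,\g')$ with $|\bg'|<A$ are $r$-tame. Then, for $|\zeta|\le r$ and $|\bg|\le A$, we have $\bar z^{h+\zeta}_m(\g)\ne0$ and
$$|\delta f_{m,A}|\le2|\zeta|,\qquad\big|\delta\log\bar z_m(\g)-|\bg|\,\delta f_{m,A}\big|\le|\zeta||\g|.$$
If $(m,\g)$ is itself $r$-tame, the second bound also holds for $z_m(\g)$. If $|\bg|<A$, then $|\delta a_\g|\le|\zeta||\g|$.
\end{lemma}

\begin{proof}
Only contours of area less than $A$ enter $f_{m,A}$, $\bar z_m(\g)$ and, when $|\bg|<A$, $a_\g$. Restricted to those contours, the weights $w^h_m+t\,\delta w_m/|\zeta|$ are admissible for complex $|t|\le1$. By the Schwarz lemma at $t=|\zeta|$, each quantity in \eqref{fab} varies by at most $2|\zeta|$ times the bound given there. Now use \eqref{rep}.
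\end{proof}

\begin{lemma}\label{step}
Let $r\le\min(1,J^{2m}d_{m,\sigma(\g)}(h)/140)$. If all pairs $(m,\g')$ with $|\bg'|<|\bg|$ are $r$-tame, then so is $(m,\g)$. Moreover $|w^{h+\zeta}_m(\g)|\le e^{-(\gb-2)|\g|}$ for $|\zeta|\le r$.
\end{lemma}

\begin{proof}
We may assume that $m+\sigma(\g)\ge0$, since otherwise the weight vanishes. Apply Lemma \ref{lip} with $A=|\bg|$. Since $\sum_i|\bg_i|=|\bg|-|D|$, the volume terms cancel except on $D$, and \eqref{perim} gives
$$\Big|\sum_i\delta\log z_m(\g_i)-\delta\log\bar z_m(\g)\Big|\le2|\zeta||D|+4|\zeta||D|.$$
Next, $Y^{h+\zeta}_D/Y^h_D$ is an average of $e^{\zeta N}$, with $0\le N\le|D|$. So $t_D(h+\zeta)/t_D(h)$ is an average of numbers $e^v$ with $|v|\le7|\zeta||D|$. Proposition \ref{layer} now gives the last assertion. Since $|e^v-1|\le|v|e^{|v|}$, it also gives
$$|\delta w_m(\g)|\le7|\zeta||\bg|\sum_Dt_D(h)e^{7r|D|}\le7|\zeta||\bg|e^{-(\gb-2)|\g|}\le|\zeta|e^{-\tau|\g|}.\qedhere$$
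\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
Let $h\in(h^*_{n+1},h^*_n)$, and let $r$ be the radius in the statement. By Lemma \ref{step} and induction, all pairs $(n,\g)$ are $r$-tame. So $w^{h+\zeta}_n$ is admissible for $|\zeta|\le r$. By Theorem \ref{kp}, the function $(h+\zeta)\ind_{\{n=0\}}+f(w^{h+\zeta}_n)$ is holomorphic for $|\zeta|<r$. By \eqref{fe}, it equals $\tf(h+\zeta)$ for real $\zeta$. Below $h_w$ the free energy is constant.
\end{proof}

\section{The singularity at the layering points: the proof of Theorem \ref{singular}}\label{secsing}

The scheme of this section is that of \cite{Is,FP}. Each term of \eqref{ordered} is continued to a disc whose radius depends on the area, and the large contours are treated by a saddle point estimate. Lemma \ref{step} takes care of the infinitely many phases other than $n-1$ and $n$.

Fix $n\ge1$, $h=h^*_n$ and $\Delta=\Delta_n$. The level $m$ belongs to $\{n-1,n\}$, so that $h\in I_m$. We write $\rho_m=\rho_m(h)$ and $g_{m,\g}(\zeta)=g_\g(w^{h+\zeta}_m)$.

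\subsection{Discs of analyticity}

\begin{lemma}\label{taylor}
The $k$-th derivative at $h$ of the restriction of $\tf$ to $I_m$ equals $\ind_{\{m=0,k=1\}}+\sum_{[\g]}g^{(k)}_{m,\g}(0)$. If all pairs $(m,\g)$ with $|\bg|<A$ are $r$-tame, then for $|\zeta|\le r$
\begin{equation}\label{second}
|\delta f_{m,A}-\rho_m\zeta|\le C|\zeta|\big(|\zeta|+A^{-1/2}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $h'\in I_m$ and $|\zeta|\le1/(10|\bg|)$. Replacing $h'$ by $h'+\zeta$ multiplies a partition function on at most $|\bg|$ sites by an average of $e^{\zeta N}$, which is within $1/9$ of $1$. So the weights which enter $g_\g$ remain admissible, and $|g_\g|\le e^{-\tau|\g|/2}$ on this disc. By Cauchy's estimate, every derivative of the series \eqref{ordered} converges uniformly on $I_m$. This proves the first assertion.

For $|\bg|<A$ and $|\zeta|\le r$ we have
$$|g_{m,\g}(\zeta)-g_{m,\g}(0)-g'_{m,\g}(0)\zeta|\le C|\zeta|^2|\bg|^2e^{-\tau|\g|/2}.$$
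If $|\zeta|\le1/(10|\bg|)$ this follows from the Schwarz lemma. Otherwise it suffices to bound the three terms separately. Summing over $[\g]$, and using $\sum_{[\g]:|\bg|\ge A}|g'_{m,\g}(0)|\le CA^{-1/2}$, we get \eqref{second}.
\end{proof}

Call $(m,\g)$ \emph{critical} if $\{m,m+\sigma(\g)\}=\{n-1,n\}$. Set
$$\lambda_\g=-\sigma(\g)\Delta|\bg|,\qquad\kappa=3.6\,\gb,\qquad R_A=\min\Big(r_0,\frac\kappa{\Delta\sqrt A}\Big).$$

\begin{proposition}\label{discs}
If $r_0=r_0(\gb,n)>0$ is small enough, then every pair $(m,\g)$ is $R_{|\bg|}$-tame. For $|\zeta|\le R_{|\bg|}$, critical pairs satisfy
\begin{equation}\label{linear}
|\delta\log w_m(\g)-\lambda_\g\zeta|\le K|\zeta||\g|,\qquad|g_{m,\g}(\zeta)|\le e^{-(\gb-3)|\g|+\kappa|\bg|^{1/2}},
\end{equation}
and the other pairs satisfy $|g_{m,\g}(\zeta)|\le e^{-(\gb-3)|\g|}$.
\end{proposition}

\begin{proof}
We use induction on $A=|\bg|$, for both values of $m$ together. Non-critical pairs have $d_{m,\sigma(\g)}(h)>0$. So for $r_0$ small, Lemma \ref{step} shows that those of area $A$ are $R_A$-tame.

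Let $(m,\g)$ be critical with area $A$, and put $m'=m+\sigma(\g)$. The pair $(m',\g)$ is not critical, so Lemma \ref{lip} applies to both $z_{m'}(\g)$ and $\bar z_m(\g)$ in \eqref{defw}. It gives
$$|\delta\log w_m(\g)|\le|\zeta|(4A+2|\g|).$$
Together with \eqref{second} and $|\zeta|\le\kappa/(\Delta\sqrt A)$, it also gives
$$|\delta\log w_m(\g)-\lambda_\g\zeta|\le2|\zeta||\g|+CA|\zeta|\big(|\zeta|+A^{-1/2}\big)\le K_1|\zeta||\g|,$$
where $K_1$ does not depend on $r_0$. Choose $r_0\le1/K_1$. Then
$$|\delta\log w_m(\g)|\le\kappa\sqrt A+|\g|\le(0.9\gb+1)|\g|.$$
Using $|e^v-1|\le|v|e^{|v|}$ and \eqref{stab}, we obtain
$$|\delta w_m(\g)|\le|\zeta|(4A+2|\g|)e^{-(0.1\gb-2)|\g|}\le|\zeta|e^{-\tau|\g|}.$$
This completes the induction. The bounds on $g_{m,\g}$ follow from those on the weights, since $|g_\g(w)|\le2e^{\eta|\g|}|w(\g)|$.
\end{proof}

\subsection{Moments of the droplet area}

From now on $m$ is fixed. With $p_\g$ as in \eqref{pg}, translation invariance shows that the moment appearing in \eqref{droplet} is
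$$M_k=\sum_{[\g]\text{ critical}}|\bg|^kp_\g\qquad(k\ge2).$$
For critical $\g$, we apply \eqref{rep} and \eqref{fe} at both levels $n-1$ and $n$, and get $w^h_m(\g)\ge e^{-(\gb+\eta)|\g|}$. So $e^{-(\gb+1)|\g|}\le p_\g\le e^{-(\gb-1)|\g|}$, by \eqref{pg} and Lemma \ref{peierls}.

Since $\ell^{2k}e^{-(\gb-3)\ell}\le(2k)!/(\gb-3)^{2k}$, we have
\begin{equation}\label{mup}
M_k\le\sum_{\ell\ge4}3^\ell(\ell/4)^{2k}e^{-(\gb-1)\ell}\le\frac{(2k)!}{(4\gb-12)^{2k}}.
\end{equation}
Keeping only the square of side $\lceil k/(2\gb+2)\rceil$, we get for large $k$
\begin{equation}\label{mlow}
M_k\ge e^{-4(\gb+1)}\frac{(2k/e)^{2k}}{(4\gb+4)^{2k}}\ge\frac{(2k)!}{(4\gb+5)^{2k}}\ge\frac{k!^2}{(4.1\gb^2)^k}.
\end{equation}
Thus \eqref{gevrey} is a consequence of \eqref{droplet}.

\subsection{Proof of \eqref{droplet}}

Put $\tilde g_\g(\zeta)=p_\g e^{\lambda_\g\zeta}$ for critical $\g$, and $\tilde g_\g=0$ otherwise. The function $\tilde g_\g$ obeys the bounds stated for $g_{m,\g}$ in Proposition \ref{discs}. The sum $\sum_{[\g]}\tilde g^{(k)}_\g(0)$ equals $\Delta^kM_k$ if $m=n$, and $(-\Delta)^kM_k$ if $m=n-1$. By Lemma \ref{taylor}, we have to compare it with $\sum_{[\g]}g^{(k)}_{m,\g}(0)$.

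Let $k$ be large and $\theta=1.05$. Writing $A=|\bg|$, we split the contours into three classes.

\medskip\noindent\emph{Class 1: $\sqrt A\le\theta k/\kappa$.} Here $R_A\ge\kappa^2/(\theta\Delta k)$. On the disc of this radius both functions are bounded by $e^{-\tau|\g|/2}$. By Cauchy's estimate, this class contributes to either sum at most
$$k!\Big(\frac{\theta\Delta k}{\kappa^2}\Big)^k\le k!^2\Big(\frac{e\theta\Delta}{\kappa^2}\Big)^k\le\frac{k!^2\Delta^k}{(4.5\gb^2)^k}$$
in absolute value. For all the remaining contours, $R_A=\kappa/(\Delta\sqrt A)$.

\medskip\noindent\emph{Class 2: the remaining contours which are not critical or have $|\g|>5\sqrt A$.} On the disc of radius $R_A$, both functions are bounded by $e^{-2|\g|-1.3\gb\sqrt A}$. So this class contributes at most
$$k!\,\sup_{s>0}\Big(\frac{\Delta s}\kappa\Big)^ke^{-1.3\gb s}\le k!^2\Big(\frac\Delta{1.3\gb\kappa}\Big)^k\le\frac{k!^2\Delta^k}{(4.5\gb^2)^k}.$$
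By \eqref{mlow}, the first two classes contribute $o(\Delta^kM_k)$ to both sums.

\medskip\noindent\emph{Class 3: critical contours with $\sqrt A>\theta k/\kappa$ and $|\g|\le5\sqrt A$.} On the disc of radius $R_A$ we have $|\zeta||\g|\le5\kappa/\Delta$. By \eqref{ordered}, \eqref{pg}, \eqref{linear} and the bound on $\delta a_\g$ in Lemma \ref{lip}, we can write
$$g_{m,\g}(\zeta)=p_\g e^{\lambda_\g\zeta}B(\zeta),$$
where $\log B$ is holomorphic, real on the real axis, and bounded by $K$.

The radius $k/|\lambda_\g|$ is at most $R_A/\theta$. Hence, by Cauchy's estimate,
$$|B(ke^{it}/\lambda_\g)-B(k/\lambda_\g)|\le K|t|.$$
Cauchy's formula on the circle of this radius reads
$$g^{(k)}_{m,\g}(0)=p_\g\lambda_\g^k\,\frac{k!}{2\pi k^k}\int_{-\pi}^\pi e^{ke^{it}-ikt}B(ke^{it}/\lambda_\g)\,dt.$$
If $B$ is replaced by the constant $B(k/\lambda_\g)$, the factor multiplying $p_\g\lambda_\g^k$ becomes $B(k/\lambda_\g)\in[e^{-K},e^K]$. The replacement changes this factor by at most
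$$K\,\frac{k!\,e^k}{k^k}\int_{-\pi}^\pi|t|e^{-k(1-\cos t)}\,dt\le\frac K{\sqrt k}.$$
So for large $k$ the ratio $g^{(k)}_{m,\g}(0)/\tilde g^{(k)}_\g(0)$ lies between two positive constants, uniformly over the class. All the numbers $\tilde g^{(k)}_\g(0)$ have the same sign, and \eqref{droplet} follows. \qed

\section{Sublinear Gibbs states: the proof of Theorem \ref{gibbs}}\label{secgibbs}

We use the following form of the strong Markov property. Suppose that each site is declared \emph{good} or not, according to the heights at that site. Let $\gL_R$ be the largest subset of $B_R$ such that $\partial^+\gL_R$ consists of good sites. The event $\{\gL_R=V\}$ depends only on the heights outside $V$, so the Gibbs property can be applied in $\gL_R$. By maximality, the components of $\gL_R$ are hulls.

\subsection{Domination by the upper phase}

\begin{proposition}\label{upper}
Let $h\in I_n\setminus\{h^*_{n+1}\}$. Every sublinear Gibbs state $\nu$ satisfies $\nu\preccurlyeq\mu^h_n$.
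\end{proposition}

Together with Theorem \ref{known}(iii), this proves Theorem \ref{gibbs}(i). We first turn the bound on most heights into a bound on all of them, by a truncation in the spirit of De Giorgi's method.

\begin{lemma}\label{maxi}
Let $h\ge0$ and let $\nu$ be a sublinear Gibbs state. Along some sequence $L\to\infty$, there are integers $M=o(L)$ such that $\nu(\max_{B_L}\phi\le M)\to1$.
\end{lemma}

\begin{proof}
By sublinearity and a diagonal argument, along some sequence $L\to\infty$ there are integers $\sqrt L\le M=o(L)$ and numbers $\delta_L\to0$ such that
$$\nu\big(\#\{x\in B_{3L}:\phi(x)>M\}\le\delta_LL^2\big)\to1.$$
Set $q(x)=(3L-|x|)_+$, $\xi=(\phi-M)_+$ and $\chi=\xi\wedge q$. Then $\phi-\chi=\phi\wedge M+\xi\vee q-q$. Along each nearest neighbor edge,
$$|\nabla\phi|=|\nabla(\phi\wedge M)|+|\nabla\xi|,\qquad|\nabla(\xi\vee q)|+|\nabla\chi|\le|\nabla\xi|+|\nabla q|.$$
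Consequently $|\nabla(\phi-\chi)|\le|\nabla\phi|-|\nabla\chi|+2$.

Fix a possible value $\chi_0$ of $\chi$, with support $S$, and write $\|\nabla\chi_0\|$ for the sum of $|\nabla\chi_0|$ over all edges. On $\{\chi=\chi_0\}$, the map $\phi\mapsto\phi-\chi_0$ is injective and preserves nonnegativity and the zero set. It affects at most $4|S|$ edges. By the Gibbs property,
$$\nu(\chi=\chi_0)\le e^{-\gb\|\nabla\chi_0\|+8\gb|S|}.$$
For given $S$, the function $\chi_0$ is determined by its increments along the edges to the left of the sites of $S$. So $\sum_{\chi_0}e^{-\gb\|\nabla\chi_0\|/2}\le\coth(\gb/4)^{|S|}$. There are $e^{o(L^2)}$ sets $S\subset B_{3L}$ with $|S|\le\delta_LL^2$. Hence for every $\gep>0$
$$\nu(\|\nabla\chi\|\ge\gep L^2)\le o(1)+e^{o(L^2)-\gb\gep L^2/2}\to0.$$
We can therefore choose integers $1\le k=o(L)$ with $\nu(\|\nabla\chi\|\ge kL)\to0$.

Put $M'=M+k$. Suppose that a path in $B_{2L}\cap\{\phi>M'\}$ joins $B_L$ to $\partial^-B_{2L}$. Then $\chi\ge k$ along this path, which meets at least $L$ rows or at least $L$ columns. So $\|\nabla\chi\|\ge kL$. Declaring $x$ good when $\phi(x)\le M'$, we conclude that $\gL_{2L}\supset B_{L-1}$ with probability tending to one.

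Given $\gL_{2L}=V$, the field in $V$ is dominated by $\bP^{M',0}_V$. This is the SOS measure without a wall, with boundary condition $M'$, conditioned to be nonnegative. Without the wall, the probability that $|\phi(x)-M'|\ge t$ is at most $4e^{-4\gb t}$ \cite[Proposition 3.10]{L2}. As $M'\ge\sqrt L$, a union bound shows that $\bP^{M',0}_V(\max_V\phi\le2M')\to1$, uniformly in $V$. The lemma follows, with $L-1$ and $2M'$ in place of $L$ and $M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
We use a finite volume version of the comparison of contact fractions in \cite[Section 8.4]{L2}. By Lemma \ref{maxi}, along some sequence $L\to\infty$ there are integers $n\le M=o(L)$ with $\nu(\max_{B_{2L+1}}\phi\le M)\to1$. Couple $\phi\sim\bP^{M,h}_{B_L}$ and $\phi'\sim\bP^{n,h}_{B_L}$ so that $\phi\ge\phi'$.

Changing the boundary condition from $0$ to $M$ changes the energy by $O(ML)=o(L^2)$. So $|B_L|^{-1}\log\cZ^{M,h'}_{B_L}\to\tf(h')$ for every $h'$. By convexity,
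$$\liminf|B_L|^{-1}\bE[N(\phi)]\ge\partial_-\tf(h)=\rho_n(h)=\lim|B_L|^{-1}\bE[N(\phi')].$$
The conditional probability that $\phi(x)=0$, given the other heights, is
$$G_x(\phi)=\Big(1+e^{-h}\sum_{j\ge1}\prod_{y\sim x}e^{\gb(2(j\wedge\phi(y))-j)}\Big)^{-1}.$$
It is strictly decreasing in each $\phi(y)$, $y\sim x$. The previous display shows that
$$\sum_{x\in B_L}\bE[G_x(\phi')-G_x(\phi)]=o(L^2).$$
If $\phi'\le T$ at the four neighbors of $x$, and $\phi\ne\phi'$ at one of them, then $G_x(\phi')-G_x(\phi)\ge c(T)>0$. Away from the boundary, the heights $\phi'(y)$ are tight by Theorem \ref{known}(ii). So the expected number of sites where $\phi\ne\phi'$ is $o(L^2)$.

Let $F$ be a bounded increasing local function. By the Gibbs property and monotonicity, $\nu(F)\le\bE^{M,h}_{y+B_L}[F]+o(1)$, uniformly over the $y\in B_L$ such that $y+B_L$ contains the support of $F$. Average over these $y$. By the coupling, we may replace $M$ by $n$ in the average at the cost of $o(1)$. The average then tends to $\mu^h_n(F)$.
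\end{proof}

\subsection{Infinite interfaces at a layering point}

Let $h=h^*_n$. Every Gibbs state is a mixture of extremal ones \cite[Chapter 7]{Ge}. By Fatou's lemma, almost all the extremal components of a sublinear state are sublinear. To prove Theorem \ref{gibbs}(ii), it is therefore enough to consider an extremal state $\nu$ with
\begin{equation}\label{sandwich}
\mu^h_{n-1}\preccurlyeq\nu\preccurlyeq\mu^h_n,
\end{equation}
and to show that it equals one of the two bounds. Such a state is tail trivial. It is a local limit of finite volume measures, so it satisfies the FKG inequality.

Call a site \emph{high} if $\phi\ge n$ there, and \emph{low} otherwise. Let $U^+$ and $U^-$ be the unions of the infinite high and of the infinite low components. By Lemma \ref{peierls} and the Borel--Cantelli lemma, each site lies in finitely many hulls of finite high or low components. So each site outside $U^+\cup U^-$ lies in a maximal such hull $V$. The set $\partial^+V$ is connected, and is entirely high or entirely low. By maximality it is contained in $U^+$ or in $U^-$.

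Let $S^\pm$ be the union of $U^\pm$ with the maximal hulls $V$ such that $\partial^+V\subset U^\pm$. These two sets partition $\Z^2$. Define the \emph{interface} and its density by
$$\cI=\{z\in U^-:z\text{ is adjacent to }U^+\},\qquad p(z)=\nu(z\in\cI).$$
If $x\in S^-$ and $y\in S^+$ are adjacent, then $x\in U^-$ and $y\in U^+$. Hence
\begin{equation}\label{separ}
\text{every connected set which meets both $S^+$ and $S^-$ meets $\cI$.}
\end{equation}

\begin{lemma}\label{length}
For all $L\ge1$, we have $\sum_{z\in B_L}p(z)\le KL$.
\end{lemma}

\begin{proof}
Consider the components of the set of low sites of $B_L$ which meet $\partial^-B_L$. Their hulls are disjoint and non-adjacent. Let $X$ be their total length. A site of $\cI\cap B_L$ belongs to one of these components. It is adjacent to an infinite high path, so it lies in the inner boundary of the hull. Thus $|\cI\cap B_L|\le CX$. By Lemma \ref{peierls},
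$$\bE^{n,h}_{B_L}[e^X]\le\prod_{\g:\ \bg\cap\partial^-B_L\ne\emptyset}\big(1+e^{-(\gb-2)|\g|}\big)\le e^{CL}.$$
The density of $\bP^{\psi,h}_{B_L}$ with respect to $\bP^{n,h}_{B_L}$ is at most $\exp(2\gb\sum_{y\in\partial^+B_L}|\psi(y)-n|)$. By Jensen's inequality,
$$\bE^{\psi,h}_{B_L}[X]\le CL+2\gb\sum_{y\in\partial^+B_L}|\psi(y)-n|.$$
Integrate over $\psi\sim\nu$. The mean heights under $\nu$ are bounded, by \eqref{sandwich}.
\end{proof}

\subsection{Translation invariance}

Following Aizenman \cite{Ai} and Georgii and Higuchi \cite{GH}, we compare the field with an independent shifted copy. Their arguments use the spin flip symmetry, which is absent here. We use Lemma \ref{length} instead.

Let $v\in\{\pm(1,0),\pm(0,1)\}$, and let $\nu'$ be the law of $\phi(\cdot+v)$ under $\nu$. Sample $(\phi,\phi')$ from $\bbP=\nu\otimes\nu'$. Call $x$ \emph{open} if $\phi(x)\ge\phi'(x)$. For $\Sigma\subset\Z^2$, set
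$$W(\Sigma)=\sum_{x\in\Sigma}\sum_{z\in\Z^2}p(z)e^{-|x-z|}.$$

\begin{lemma}\label{segment}
Let $L$ be large. Let $\Sigma$ be a horizontal or vertical segment of length at most $6L$, with $W(\Sigma)\le1/20$. With probability at least $1/5$, the endpoints of $\Sigma$ are joined by an open path which stays at distance less than $L$ from $\Sigma$.
\end{lemma}

\begin{proof}
The connected set $\Sigma\cup(\Sigma+v)$ meets $\cI$ with probability at most $(1+e)W(\Sigma)\le1/5$. By \eqref{separ}, either $\nu(\Sigma\subset S^+)\ge2/5$ or $\nu'(\Sigma\subset S^-)\ge2/5$.

Assume the first alternative; the sets $S^+$ and $\cI$ below are those of $\phi$. We introduce \emph{obstacles} of two kinds: the maximal hulls of finite components of $\{\phi<n\}$, and the maximal hulls of components of $\{\phi'>n\}$. The latter components are all finite, by \eqref{sandwich}. Let $\cO$ be the union of the obstacles. At a site of $S^+\setminus\cO$ we have $\phi\ge n\ge\phi'$, so this site is open.

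Write $x\leftrightarrow y$ if $x$ and $y$ are in the same component of $\cO$. We claim that
\begin{equation}\label{conn}
\bbP(x\leftrightarrow y)\le\eta e^{-2|x-y|},\qquad\bbP(z\in\cI,\ x\leftrightarrow y)\le\eta\,p(z)e^{-2|x-y|}.
\end{equation}
If $x\leftrightarrow y$, there are distinct obstacles $\bg_1\ni x,\dots,\bg_j\ni y$, each of which meets or is adjacent to the next. In particular $|x-y|\le\sum_i|\g_i|$. Obstacles of the same kind are disjoint and non-adjacent. By Lemma \ref{peierls} and the independence of $\phi$ and $\phi'$, a given sequence occurs with probability at most $\prod_ie^{-(\gb-1)|\g_i|}$.

Suppose that in addition $z\in\cI$. The two infinite paths which witness this avoid the obstacles of the first kind. The existence of two such paths is an event of probability at most $p(z)$, determined by the values of $\phi$ outside these obstacles. So Lemma \ref{peierls} gives an extra factor $p(z)$. Finally, for every $\g$,
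$$\sum_{\g':\ \bg'\text{ meets or is adjacent to }\bg}|\g'|^2e^{-(\gb-3)|\g'|}\le\eta|\g|^2.$$
Summing over $\g_j,\dots,\g_1$ in this order, and then over $j$, proves \eqref{conn}.

By \eqref{conn} and union bounds, the following three properties hold together with probability at least $1-\eta-o(1)$, as $L\to\infty$:
\begin{itemize}
\item[(a)] no endpoint of $\Sigma$ lies in the hull of a component of $\cO$;
\item[(b)] the components of $\cO$ which meet $\Sigma$ have diameter less than $L/2$;
\item[(c)] none of these components contains, or is adjacent to, a site of $\cI$.
\end{itemize}
For (a), note that such a component meets both horizontal half-lines issued from the endpoint. The probability that (c) fails is at most $C\eta W(\Sigma)$.

Suppose that (a), (b), (c) hold and that $\Sigma\subset S^+$. This has probability at least $1/5$. Let $V$ be maximal among the hulls of the components of $\cO$ which meet $\Sigma$. The set $\partial^+V$ is connected and disjoint from $\cO$. By (c) and \eqref{separ} it is contained in $S^+$, so it is open. The sites of $\Sigma$ outside these hulls are open too. We obtain the required path by following $\Sigma$ and bypassing each $V$ along $\partial^+V$.

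In the second alternative, use the finite components of $\{\phi'>n-1\}$ and the components of $\{\phi<n-1\}$, with the sets $S^-$ and $\cI$ of $\phi'$. On $S^-\setminus\cO$ we have $\phi\ge n-1\ge\phi'$. The same proof applies, with Lemma \ref{peierls} at level $n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gibbs}(ii)]
Lemma \ref{length} gives $W(B_{3L})\le KL$. So for some $R\in[2L,3L]$, the square $\{|x|=R\}$ satisfies $W\le K$. Cut its sides greedily into pieces, each of which is a single site or a segment with $W\le1/20$. The number of pieces is bounded uniformly in $L$.

A single site $x$ is open with probability at least $\bbP(\phi'(x)=0)\ge\rho_n(h)>0$. To the segments we apply Lemma \ref{segment}. All these events are increasing in $\phi$ and decreasing in $\phi'$. By the FKG inequality, they occur together with probability at least some $c>0$ which does not depend on $L$. When they do, the paths form a closed open path which winds around $B_L$.

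So with probability at least $c$, the box $B_L$ is contained in a finite set $V$ such that $\partial^+V$ is open. These events decrease with $L$, and their intersection is a tail event of the pair $(\phi,\phi')$. A product of two tail trivial measures is tail trivial, so the intersection has probability one.

Declare the open sites good. Then $\gL_R$ exhausts $\Z^2$ as $R\to\infty$, and the boundary values on $\partial^+\gL_R$ are ordered. The strong Markov property and monotonicity give $\nu\succcurlyeq\nu'$. Applying this to $v$ and $-v$ shows that $\nu$ is translation invariant.

Thus $p$ is constant, and Lemma \ref{length} forces $p=0$. By \eqref{separ}, almost surely $U^-=\emptyset$ or $U^+=\emptyset$. These are tail events, so one of them has probability one. If $U^-=\emptyset$, declare the high sites good. Then $\gL_R$ exhausts $\Z^2$, and Theorem \ref{known}(ii) gives $\nu\succcurlyeq\mu^h_n$. So $\nu=\mu^h_n$ by \eqref{sandwich}. If $U^+=\emptyset$, we obtain $\nu=\mu^h_{n-1}$ in the same way.
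\end{proof}

\section{States without translation invariance: the proof of Theorem \ref{exotic}}\label{secexotic}

We construct states which stay near the wall in three quadrants and rise steeply in the fourth. Write sites as $(a,b)$, and let
$$Q=\{a\ge1,\ b\ge1\},\qquad O=\Z^2\setminus Q,\qquad\bbH=\{a\le0\}.$$
Set $c_\gb=\sum_{s\in\Z}e^{-\gb|s|}=\coth(\gb/2)$.

Orient the nearest neighbor edges upward and to the right, and let $\nabla_e\phi$ be the increment along $e$. We have $|s|=s+2s_-$, where $s_-=\max(-s,0)$, and a local change of $\phi$ does not affect the sum of the increments. So the Gibbs states are those of the formal energy
\begin{equation}\label{oriented}
2\gb\sum_e(\nabla_e\phi)_--h\sum_x\ind_{\{\phi(x)=0\}}.
\end{equation}

For $G=\bbH$ or $G=O$, a \emph{$G$-state} is a Gibbs measure on $\Z_+^G$ for \eqref{oriented}, restricted to the sites and edges contained in $G$. Informally, the heights outside $G$ are infinite. The finite volume partition functions are finite, because every site of $G$ is the origin of an upward or rightward half-line in $G$. Since $s\mapsto s_-$ is convex, the FKG inequality and the monotonicity in the boundary condition still hold.

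\subsection{A state in the half-plane}

\begin{lemma}\label{half}
There is an $\bbH$-state $\pi$ under which $\phi(0,b)/b\to0$ almost surely as $b\to\infty$.
\end{lemma}

\begin{proof}
Consider the rectangle $\{-\ell<a\le0,\ 1\le b\le L\}$, with $\phi=0$ on the rest of $\bbH$. Let $Z_\ell$ and $\bE_\ell$ be its partition function and expectation, with $Z_0=1$. For column $a$, let $N_a$ be the number of zeros, and put
$$V_a=\sum_{b=0}^L|\phi(a,b+1)-\phi(a,b)|,\qquad D_a=\sum_{b=1}^L\big(\phi(a-1,b)-\phi(a,b)\big)_+.$$
The energy is $\sum_a(\gb V_a+2\gb D_a-hN_a)$. Setting the leftmost column to zero shows that $Z_\ell\ge Z_{\ell-1}$. Restoring the edges on the right side only increases the energy, so $\log Z_L\ge L^2(\tf(h)-o(1))$.

For $j\le\ell$ and $s\in(0,1]$, let
$$X=\sum_{-j<a\le0}\big((1-s)\gb V_a+2\gb D_a-hN_a\big).$$
Multiplying the Gibbs weight by $e^X$ decouples the last $j$ columns, from each other and from the rest. Hence $\bE_\ell[e^X]\le c_{s\gb}^{jL}Z_{\ell-j}/Z_\ell$. By Jensen's inequality,
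\begin{equation}\label{jensen}
\bE_\ell[X]\le jL\log c_{s\gb}-\log(Z_\ell/Z_{\ell-j}).
\end{equation}

With $j=s=1$, this gives
$$\log(Z_\ell/Z_{\ell-1})\le L\log c_\gb+h\bE_\ell[N_0]\le KL.$$
These increments add up to $\log Z_L$. So for some $\ell\in[\sqrt L,L]$, the increment is at least $L(\tf(h)-o(1))$. For this $\ell$,
$$\bE_\ell[N_0]\ge L(\varrho-o(1)),\qquad\text{where }\varrho=\frac{\tf(h)-\log c_\gb}h>0.$$
With $s=1/2$, \eqref{jensen} gives $\bE_\ell[V_a+D_a]\le K(1+|a|)L$.

Shift this measure downward by a uniform integer in $[1,L]$. Let $\bar\pi$ be a limit point, as $L\to\infty$, on the compact space $(\Z_+\cup\{\infty\})^\bbH$. It is invariant under vertical shifts, and $\bar\pi(\phi(0,0)=0)\ge\varrho$. For fixed $x\in\bbH$ and $y$ in column $0$, the mean of $(\phi(x)-\phi(y))_+$ stays bounded along the sequence. So $\bar\pi$-almost surely, if one height in column $0$ is finite then all heights are finite.

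Let $\pi$ be $\bar\pi$ conditioned on all heights being finite. Consider the events which prescribe finite heights on a finite set meeting column $0$. Their probabilities converge along the sequence, and the conditioning multiplies them all by the same constant. The Gibbs property is a family of linear relations between these probabilities, so $\pi$ is an $\bbH$-state.

Under $\pi$, the sequence $(\phi(0,b))_b$ is stationary, and its increments are integrable by Fatou's lemma. By the ergodic theorem $\phi(0,b)/b$ converges almost surely. By tightness the limit is $0$.
\end{proof}

\begin{lemma}\label{three}
There is an $O$-state $\omega$ under which $\phi(0,b)/b\to0$ almost surely as $b\to\infty$.
\end{lemma}

\begin{proof}
Consider the measure on $O\cap B_L$ with $\phi=0$ on the rest of $O$. Given the heights in $O\setminus\bbH$, the edges leaving $\bbH$ contribute a decreasing factor to the weight of the field in $\bbH$. So this field is dominated by the measure on $\bbH\cap B_L$ with $\phi=0$ on the rest of $\bbH$, and hence by $\pi$. By symmetry, the field in $\{b\le0\}$ is dominated by the reflection of $\pi$ in the diagonal.

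These two half-planes cover $O$, so the sequence is tight. Any limit point $\omega$ is an $O$-state whose restriction to $\bbH$ is dominated by $\pi$.
\end{proof}

\subsection{Filling the quadrant}

We use ordered random walks with increasing drifts, a device familiar from the study of interlacing arrays. Let $\gep_a\in(0,\gb/2]$, $a\ge1$, be parameters to be chosen.

Under a reference measure $\bbP$, the field in $O$ has law $\omega$, and the columns of $Q$ are independent of it and of each other. In column $a$, the height $\phi(a,1)$ has law proportional to $e^{-\gep_as}$ on $\Z_+$. The subsequent increments are independent, with law proportional to $e^{-\gep_as-2\gb s_-}$ on $\Z$. The probability that the column starts with $t_1,\dots,t_j$, where $t_1\ge 0$, is thus proportional to
$$e^{-\gep_at_j}\prod_{i<j}e^{-2\gb(t_{i+1}-t_i)_-}.$$
So $\bbP$ has the Gibbs property for the part of \eqref{oriented} which comes from $O$ and from the vertical edges inside $Q$.

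Let $E$ be the set of the remaining edges: those which enter $Q$, and the horizontal edges inside $Q$. Let $N_Q$ be the number of zeros in $Q$. The missing factor is
$$\Theta=\ind_{\{\phi\ge0\text{ on }Q\}}\exp\Big(hN_Q-2\gb\sum_{e\in E}(\nabla_e\phi)_-\Big).$$
If $N_Q<\infty$ almost surely and $0<\bbP[\Theta]<\infty$, then $\nu=\Theta\,\bbP/\bbP[\Theta]$ is a Gibbs state. Indeed a local change of the configuration then multiplies its weight exactly as \eqref{oriented} prescribes.

Both normalizing sums in column $a$ are at least $1/\gep_a$. So if $Y$ is the initial height or an increment, $\bbP[e^{-\gb Y}]\le K_2\gep_a$, where $K_2$ depends only on $\gb$. For $t\ge0$ it follows that
\begin{equation}\label{chernoff}
\bbP\big(\exists b\ge1:\ \phi(a,b)\le tb\big)\le\sum_{b\ge1}\big(K_2\gep_ae^{\gb t}\big)^b.
\end{equation}

We choose the $\gep_a$ recursively. Column $a-1$ grows at most linearly, by Lemma \ref{three} if $a=1$ and by the law of large numbers otherwise. So there is $t_a\ge 0$ such that
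$$\bbP\big(\phi(a,0)\le t_a\text{ and }\phi(a-1,b)\le t_ab\text{ for all }b\ge1\big)\ge1-2^{-a-2}.$$
Take any $\gep_a$ small enough that the right side of \eqref{chernoff}, for $t=t_a$, is at most $2^{-a-2}e^{-h}$.

With probability at least $1/2$, all the heights in $Q$ are then positive and all the increments along $E$ are nonnegative. On this event $\Theta=1$, so $\bbP[\Theta]\ge1/2$.

The bound \eqref{chernoff} with $t=0$ also applies to the walk restarted from a zero. So column $a$ contains $j$ zeros or more with probability at most $(2^{-a}e^{-h})^j$. Therefore
$$\bbP[\Theta]\le\bbP[e^{hN_Q}]\le\prod_{a\ge1}(1-2^{-a})^{-1}<\infty,$$
and $\nu$ is a Gibbs state.

Since $\nu$ is absolutely continuous with respect to $\bbP$, we have $\nu$-almost surely
$$\lim_{b\to\infty}\frac{\phi(0,b)}b=0,\qquad\lim_{b\to\infty}\frac{\phi(1,b)}b=u(\gep_1),$$
where $u(\gep)$ is the mean of the law proportional to $e^{-\gep s-2\gb s_-}$. The function $u$ is strictly decreasing and $u(\gb)=0$. So $u(\gep_1)>0$, and $\nu$ is not translation invariant. Every sufficiently small $\gep_1>0$ is allowed, and different values give mutually singular states. \qed

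\end{document}
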